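\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\SL}{\textsc{Sl}}
\newcommand{\OG}{\textsc{Sl[1g]}}
\newcommand{\LTL}{\textsc{Ltl}}
\newcommand{\ATLS}{\textsc{Atl}$^*$}
\newcommand{\CTLS}{\textsc{Ctl}$^*$}
\newcommand{\CGS}{\textsc{Cgs}}
\newcommand{\DT}{\textsc{Dt}}
\newcommand{\TwoExp}{\textsc{2ExpTime}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\Ag}{\mathrm{Ag}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Dc}{\mathrm{Dc}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\ob}{\mathsf{ob}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\X}{\mathsf{X}\,}
\newcommand{\G}{\mathsf{G}\,}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
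\newcommand{\Ex}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\All}[1]{[\![#1]\!]}

\title{Deciding One-Goal Strategy Logic with Ranked Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{One-Goal Strategy Logic} (\OG, for short) extends \ATLS\ with arbitrary alternation of strategy quantifiers and with strategies shared among agents. Mogavero, Murano, Perelli, and Vardi showed that its satisfiability problem is \TwoExp-complete, by way of a bounded tree-model property. We give a short proof that needs no bound on models. An action is a pair of a tag and a number, and an existential quantifier plays its own tag with a number above all those it has seen. Every satisfiable sentence has a model in which this one rule witnesses the quantifiers, so satisfiability becomes a game with an \LTL\ winning condition of linear size. Replacing the numbers by a finite digraph also gives the bounded tree-model and finite-model properties.
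\end{abstract}

\section{Introduction}

Logics for strategic reasoning describe what the components of an open system can enforce. In \emph{Alternating-Time Temporal Logic} (\ATLS, for short)~\cite{AHK02}, a modality asserts that a coalition can achieve a temporal goal against the remaining agents. Its satisfiability problem is \TwoExp-complete~\cite{Sch08}. \emph{Strategy Logic} (\SL, for short)~\cite{MMV10} splits this modality into quantifiers over strategies and bindings of strategies to agents. Satisfiability then becomes undecidable, and indeed as hard as second-order arithmetic~\cite{Psh26}.

Between the two lies \emph{One-Goal Strategy Logic} (\OG, for short), in which every block of quantifiers governs a single binding and a single temporal goal. Mogavero, Murano, Perelli, and Vardi~\cite{MMPV12,MMPV17} proved that its satisfiability problem is \TwoExp-complete. The obstacle is that many sentences must hold at one state, and their quantifiers may force them to share a successor. The proof in~\cite{MMPV12} characterizes when this happens, using collapsing chains, cyclic dependences, and a search for pivots. It then unwinds a model, flags it with an extra agent, prunes it to finitely many actions, and runs a tree automaton on trees labeled by Skolem functions.

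We prove the same theorem, with the agents part of the input and no restriction on nesting, alternation, or sharing. The idea is to fix the Skolem functions before looking for a model. An action consists of a \emph{tag}, which names a subsentence, and a \emph{rank}. An existential quantifier plays the tag of its sentence and a rank above those of all earlier variables. Suppose that a tuple of actions obeys this rule for several sentences at once. By the tags, no action is claimed by two quantifiers. By the ranks, the claims can be processed in order. Hence, in any other structure, the Skolem functions of those sentences can be evaluated along the ranks to give a common successor (Lemma~\ref{lem:rank}).

This recursion replaces the analysis of prefixes. The transformations of models reduce to a single map from a fixed tree into the given model. What remains is to label that tree so that its branches satisfy an \LTL\ formula. Boundedness plays no part in the decision procedure, and follows afterwards by changing the set of ranks.

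\emph{Related works.}
Lemma~\ref{lem:local} is the elementariness theorem used in~\cite{MMPV12}, where it is also attributed to determinacy; we prove it in full. The distinction between the first step of a strategy (its head) and the later ones (its body) is taken from~\cite{MMPV12}, and goes back to Schewe's explicit models for \ATLS~\cite{Sch08}. Our \LTL\ formula follows that idea and resembles the one used by Bloem, Schewe, and Khalimov for \CTLS\ synthesis~\cite{BSK17}. Actions that vote for a subformula are familiar from tableaux for \textsc{Atl}~\cite{GS09}.

The interaction of prefixes was later studied in first-order logic, through binding forms~\cite{MP15} and through unification and finite quasi-Herbrand models~\cite{BM17}; see~\cite{ABM19,BMP23} for subsequent work on fragments of \SL. Lemma~\ref{lem:rank} is akin to the fact that unifiable terms can be made equal in every algebra. What ranked actions add is that a decision carries its own order of evaluation, so no theory of unification or finite-model theorem is needed. The finite digraphs of Lemma~\ref{lem:scale} were shown to exist by Anbalagan et al.~\cite{AHL15}, using additive number theory. We construct them directly, with the fresh-name device of Rosati's finite chase~\cite{Ros11}.

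Proofs are collected in the appendices. They rely only on the classic facts about \LTL, parity games, and \CTLS\ stated in Appendix~\ref{app:facts}.

\section{Preliminaries}

A \emph{concurrent game structure} (\CGS, for short) is a tuple $\cG=\langle\AP,\Ag,\Ac,\St,\lambda,\tau,s_0\rangle$. The sets $\AP$ of \emph{atoms} and $\Ag$ of \emph{agents} are finite and nonempty. The sets $\Ac$ of \emph{actions} and $\St$ of \emph{states} are countable and nonempty. The elements of $\Dc=\Ac^{\Ag}$ are \emph{decisions}. The labeling is $\lambda:\St\to2^{\AP}$, the transition function is $\tau:\St\times\Dc\to\St$, and $s_0$ is the initial state. A \emph{decision tree} (\DT, for short) is a \CGS\ with $\St=\Dc^*$, $s_0=\varepsilon$, and $\tau(s,d)=sd$.

A \emph{path} is an infinite sequence of states in which each state $s$ is followed by $\tau(s,d)$ for some decision $d$. A \emph{track} is a nonempty finite prefix of a path. A \emph{strategy at $s$} maps the tracks that start at $s$ to actions. We write $n=|\Ag|$ and $[k]=\{1,\dots,k\}$.

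\section{One-Goal Strategy Logic}

\paragraph{Syntax.}
A \emph{quantification prefix} $\wp$ quantifies distinct variables $x_1,\dots,x_k$ in this order, each existentially, as $\Ex{x_j}$, or universally, as $\All{x_j}$. We call the index $j$ existential or universal accordingly. A \emph{binding prefix} $\flat$ for $\wp$ lists one pair $(a,x_j)$ for each agent $a$ and uses every variable of $\wp$. We regard it as a surjection $\flat:\Ag\to[k]$, so $k\le n$. A tuple $v=(v_1,\dots,v_k)$ of actions gives the decision $v\circ\flat:a\mapsto v_{\flat(a)}$. By surjectivity, this decision determines $v$.

\begin{definition}[\OG\ Syntax]
Formulas are given by the following grammar, where $p\in\AP$ and $\flat$ is a binding prefix for $\wp$:
\[
\psi::=p\mid\neg\psi\mid\psi\wedge\psi\mid\psi\vee\psi\mid\X\psi\mid\psi\,\mathsf U\,\psi\mid\psi\,\mathsf R\,\psi\mid\wp\flat\psi .
\]
A \emph{principal sentence} is a formula $\wp\flat\psi$. A \emph{sentence} is a Boolean combination of atoms and principal sentences.
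\end{definition}

\paragraph{Semantics.}
A principal sentence rebinds all agents and has no free variables, so its truth depends only on the state. The semantics of~\cite{MMPV12} can therefore be written without assignments. Take a fresh letter $p_\eta$ for each principal sentence $\eta$. Let $\widehat\psi$ be the \LTL\ formula obtained from $\psi$ by replacing each outermost principal sentence $\eta$ with $p_\eta$.

\begin{definition}[\OG\ Semantics]
The following clauses are read by induction on nesting. The \emph{type} of a state is $\tp(s)=\lambda(s)\cup\{p_\eta:\cG,s\models\eta\}$. A path $\pi$ \emph{satisfies} $\psi$ if the word $\tp(\pi_0)\tp(\pi_1)\cdots$ satisfies $\widehat\psi$. The \emph{play} of strategies $f_1,\dots,f_k$ at $s$ under $\flat$ is the path with
\[
\pi_0=s,\qquad \pi_{i+1}=\tau\bigl(\pi_i,\,(f_1(\pi_0\cdots\pi_i),\dots,f_k(\pi_0\cdots\pi_i))\circ\flat\bigr).
\]
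Then $\cG,s\models\wp\flat\psi$ means $Q_1f_1\cdots Q_kf_k$ (the play satisfies $\psi$). Here $f_j$ ranges over strategies at $s$, and $Q_j$ is $\exists$ for existential $j$ and $\forall$ otherwise. Finally, $\cG$ is a \emph{model} of a sentence $\varphi$ if $\tp(s_0)$ satisfies the Boolean formula $\widehat\varphi$, and $\varphi$ is \emph{satisfiable} if it has a model.
\end{definition}

Types are always restricted to the finitely many letters in use. If $\overline\wp$ is $\wp$ with every quantifier dualized, then $\neg\wp\flat\psi$ is equivalent to $\overline\wp\flat\neg\psi$. With the dualities of \LTL, this puts any sentence in \emph{positive form}, where only atoms are negated, at a linear cost in size.

\section{Local Quantifications}\label{sec:local}

We first pass from quantifiers over strategies to quantifiers over actions, resolved one step at a time.

\begin{definition}[Responses and Policies]
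Let $\eta=\wp\flat\psi$ have $k$ variables. A \emph{response} for $\eta$ over a nonempty set $A$ is a family $g$ of functions $g_j:A^{j-1}\to A$, one for each existential $j$. A decision $d\in A^{\Ag}$ \emph{follows} $g$ if $d=v\circ\flat$ for some $v\in A^k$ such that
\[
v_j=g_j(v_1,\dots,v_{j-1})\quad\text{for every existential } j.
\]
A \emph{policy} $\sigma$ for $\eta$ at a state $s$ assigns a response over $\Ac$ to each track from $s$. A path $\pi$ from $s$ \emph{follows} $\sigma$ if, for each $i$, we have $\pi_{i+1}=\tau(\pi_i,d)$ for some $d$ that follows $\sigma(\pi_0\cdots\pi_i)$. The policy is \emph{winning} if every path that follows it satisfies $\psi$.
\end{definition}

A winning policy gives Skolem functions for $\eta$. If there is none, determinacy gives one for the dual sentence.

\begin{lemma}[Local Quantification]\label{lem:local}
A principal sentence holds at a state iff it has a winning policy at that state.
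\end{lemma}

\section{Ranked Actions}\label{sec:rank}

From now on, $\varphi$ is a sentence in positive form, $\AP$ is the set of its atoms, and $\Phi$ is the set of its principal subsentences. We assume $\Phi\neq\emptyset$, since otherwise $\varphi$ is propositional and one state and one action suffice. A binding prefix lists all agents, so $n\le|\varphi|$.

We need just two properties of ranks. For the complexity theorem, the reader may take ranks in $(\mathbb N,<)$ throughout.

\begin{definition}[Scales]
A \emph{scale} is a countable nonempty set $K$ with a binary relation $\prec$, not necessarily transitive, such that:
\begin{itemize}
\item[(S1)] for each $U\subseteq K$ with $|U|\le n$, there is $r\in K$ with $u\prec r$ for all $u\in U$;
\item[(S2)] there is no sequence $r_0\prec r_1\prec\dots\prec r_\ell=r_0$ with $1\le\ell\le n$.
\end{itemize}
\end{definition}

\begin{definition}[Ranked Actions]
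Each $\eta\in\Phi$ has two \emph{tags} of its own, the \emph{head} $h_\eta$ and the \emph{body} $b_\eta$. Let $T$ be the set of all tags. The \emph{ranked actions} over a scale $K$ form the set $\Ac_K=T\times K$, and $\Dc_K=\Ac_K^{\Ag}$. The action $(t,r)$ has tag $t$ and rank $\rk(t,r)=r$.

Let $t$ be a tag of $\eta=\wp\flat\psi$. A decision $d\in\Dc_K$ \emph{obeys} $t$ if $d=v\circ\flat$ for a tuple $v$ such that, for every existential $j$,
\[
v_j\text{ has tag }t\qquad\text{and}\qquad\rk(v_i)\prec\rk(v_j)\ \text{ for all }i<j.
\]
We write $\ob(d)$ for the set of tags that $d$ obeys.
\end{definition}

\begin{example}[Who Moves Last]
Take two agents, $\flat=(\alpha,x)(\beta,y)$, and
\[
\eta_1=\All{x}\Ex{y}\flat\,\X p,\qquad
\eta_2=\All{y}\Ex{x}\flat\,\X\neg p,\qquad
\eta_3=\Ex{x}\All{y}\flat\,\X\neg p .
\]
No decision obeys both $h_{\eta_1}$ and $h_{\eta_2}$, as each agent would have to outrank the other. Indeed, $\eta_1\wedge\eta_2$ is satisfiable: make $p$ true exactly after $\beta$ outranks $\alpha$. In contrast, the decision $\alpha\mapsto(h_{\eta_3},0)$, $\beta\mapsto(h_{\eta_1},1)$ obeys both $h_{\eta_1}$ and $h_{\eta_3}$. It shows how to refute $\eta_1\wedge\eta_3$ in any structure: let $\eta_3$ choose $x$, and then let $\eta_1$ choose $y$.
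\end{example}

The next lemma is the core of the proof. By a response for a tag we mean a response for its sentence.

\begin{lemma}[Ranked Actions]\label{lem:rank}
For every scale $K$, the following hold.
\begin{enumerate}
\item Each tag $t$ has a response $c^t$ over $\Ac_K$ such that every decision following $c^t$ obeys $t$.
\item If the prefix of $\eta$ has an existential index, no decision obeys both $h_\eta$ and $b_\eta$.
\item Let $d\in\Dc_K$, let $A$ be a nonempty set, and let $g^t$ be a response for $t$ over $A$, for each $t\in\ob(d)$. Then a single decision in $A^{\Ag}$ follows all the $g^t$.
\end{enumerate}
\end{lemma}

To bound the number of actions, we need a finite scale. A rank can carry a name together with the names of its recent predecessors, and a name can be reused once it has been forgotten.

\begin{lemma}[Finite Scales]\label{lem:scale}
There is a scale with at most $2^{(n+1)^{n+1}}$ elements.
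\end{lemma}

\section{Model Properties}\label{sec:model}

Let $\Sigma=\AP\cup\{p_\eta:\eta\in\Phi\}$, and consider the \LTL\ formula over $\Sigma\cup T$
\[
\Theta\;=\;\widehat\varphi\;\wedge\bigwedge_{\eta=\wp\flat\psi\in\Phi}
\G\bigl((p_\eta\wedge h_\eta\wedge\X\G b_\eta)\rightarrow\widehat\psi\,\bigr).
\]
The conjunct for $\eta$ requires its goal whenever $\eta$ is claimed, its head is obeyed now, and its body is obeyed ever after. The formulas $\widehat\varphi$ and $\widehat\psi$ are obtained by cutting the syntax tree of $\varphi$ at its principal sentences, so $|\Theta|=O(|\varphi|)$.

\begin{definition}[Witnesses]
A \emph{$K$-witness} is a \CGS\ with atoms $\Sigma$ and actions $\Ac_K$, all of whose states are reachable from $s_0$, that has the following property. For every sequence $d_0d_1\cdots$ of decisions, with $s_{i+1}=\tau(s_i,d_i)$, the \emph{trace}
\[
\bigl(\lambda(s_0)\cup\ob(d_0)\bigr)\,\bigl(\lambda(s_1)\cup\ob(d_1)\bigr)\cdots
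\]
satisfies $\Theta$.
\end{definition}

In a witness, a claimed sentence $\eta$ wins by playing $c^{h_\eta}$ once and $c^{b_\eta}$ from then on. Conversely, Lemma~\ref{lem:rank}(3) lets any model imitate a sequence of ranked decisions, and the types met along the way label a witness.

\begin{theorem}[\OG\ Witnesses]\label{thm:wit}
For every scale $K$, the following hold.
\begin{enumerate}
\item Every $K$-witness becomes a model of $\varphi$ when the letters $p_\eta$ are erased.
\item If $\varphi$ is satisfiable, then some \DT\ is a $K$-witness.
\end{enumerate}
\end{theorem}

Applying Item~2 and then Item~1 to the scale of Lemma~\ref{lem:scale} proves the following.

\begin{theorem}[\OG\ Bounded Tree-Model Property]\label{thm:bounded}
If $\varphi$ is satisfiable, it has a \DT\ model with at most $2|\Phi|\cdot2^{(n+1)^{n+1}}$ actions.
\end{theorem}

For a fixed set of agents, this bound is linear in $|\varphi|$. The bound of~\cite{MMPV12} is expressed through the number of cyclic dependences and can be smaller for particular sentences. Neither is used in our decision procedure.

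\section{Satisfiability Procedure}\label{sec:sat}

The formula $\Theta$ sees a decision only through the tags it obeys. Thus, even for an infinite scale, only the finite family
\[
\mathcal O_K=\{\ob(d):d\in\Dc_K\}\subseteq2^T
\]
matters. The search for a witness is a game in which one player chooses labels, the other answers with members of $\mathcal O_K$, and the first player must satisfy $\Theta$.

\begin{lemma}[Witness Game]\label{lem:game}
Given $\varphi$ and $\mathcal O_K$, the existence of a $K$-witness can be decided in time $2^{2^{O(|\varphi|)}}$. If there is one, there is one with $2^{2^{O(|\varphi|)}}$ states.
\end{lemma}

With a finite scale, this lemma and Theorem~\ref{thm:wit} show that every satisfiable sentence has a finite model. With the scale $(\mathbb N,<)$, they give the main theorem.

\begin{theorem}[\OG\ Satisfiability]\label{thm:main}
Satisfiability of \OG\ sentences is \TwoExp-complete. It is decidable in time $2^{2^{O(|\varphi|)}}$ when the agents are part of the input, and it is \TwoExp-hard for every fixed set of agents.
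\end{theorem}

\appendix

\section{Classic Results}\label{app:facts}

A sequence of \emph{priorities}, drawn from a finite set of integers, is accepting if the least one that occurs infinitely often is even. A \emph{parity automaton} assigns priorities to its states and accepts by this condition. A \emph{parity game} is played on a graph without dead ends. Each position has a priority and an owner, Player~0 or Player~1, who chooses the next position. Player~0 wins the plays whose sequence of priorities is accepting. A strategy is \emph{positional} if its choices depend only on the current position.

\begin{fact}[\cite{VW94,Pit07}]\label{f:ltl}
From an \LTL\ formula $\xi$, one can compute in time $2^{2^{O(|\xi|)}}$ a complete deterministic parity automaton that accepts exactly the words satisfying $\xi$. It has $2^{2^{O(|\xi|)}}$ states and $2^{O(|\xi|)}$ priorities.
\end{fact}

\begin{fact}[\cite{EJ91,GTW02}]\label{f:par}
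From each position of a countable parity game, one of the players has a positional winning strategy. In a finite game with $m$ positions and $c$ priorities, the winner can be computed in time $m^{O(c)}$.
\end{fact}

\begin{fact}[\cite{VS85,ES84}]\label{f:ctl}
Satisfiability of \CTLS\ state formulas over total Kripke structures is \TwoExp-hard, and every satisfiable formula has a countable model.
\end{fact}

\section{Proofs of Section~\ref{sec:local}}

\begin{proof}[Proof of Lemma~\ref{lem:local} (Local Quantification)]
Let $\eta=\wp\flat\psi$ have $k$ variables, and let $s$ be a state.

\emph{[If].} Let $\sigma$ be a winning policy at $s$. For an existential $j$, answer the strategies $f_1,\dots,f_{j-1}$ with
\[
f_j(\rho)=\sigma(\rho)_j\bigl(f_1(\rho),\dots,f_{j-1}(\rho)\bigr).
\]
However the universal strategies are chosen, the play follows $\sigma$ and so satisfies $\psi$. Hence $\eta$ holds at $s$.

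\emph{[Only if].} Take a deterministic parity automaton for $\widehat\psi$ (Fact~\ref{f:ltl}). Consider the game whose positions are the pairs $(\rho,v)$, where $\rho$ is a track from $s$ and $v$ is a tuple of at most $k$ actions. It starts at $(s,\varepsilon)$.
\begin{itemize}
\item If $|v|<k$, an action is appended to $v$. Player~0 chooses it if $|v|+1$ is existential, and Player~1 otherwise.
\item If $|v|=k$, the only move is to $(\rho\cdot\tau(s',v\circ\flat),\varepsilon)$, where $s'$ is the last state of $\rho$.
\end{itemize}
The priority of $(\rho,v)$ is that of the state reached by the automaton on the types along $\rho$. Thus Player~0 wins a play iff the path it builds satisfies $\psi$.

A positional strategy of Player~0 is precisely a policy for $\eta$ at $s$, and its plays build exactly the paths that follow the policy. Likewise, a positional strategy of Player~1 is a policy for $\overline\wp\flat\neg\psi$. By Fact~\ref{f:par}, one of these two sentences has a winning policy at $s$. If $\eta$ holds at $s$, the second sentence is false there, so by the first part it has no winning policy. Hence $\eta$ has one.
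\end{proof}

\section{Proofs of Section~\ref{sec:rank}}

\begin{proof}[Proof of Lemma~\ref{lem:rank} (Ranked Actions)]
\emph{[Item 1].} Put $c^t_j(v_1,\dots,v_{j-1})=(t,r)$, where $r$ is given by (S1) for the ranks of $v_1,\dots,v_{j-1}$.

\emph{[Item 2].} A decision $v\circ\flat$ determines $v$. For an existential $j$, the action $v_j$ cannot have both tags.

\emph{[Item 3].} Let $V$ be the set of actions that occur in $d$. Since $|V|\le n$, the relation $\rk(u)\prec\rk(u')$ has no cycle on $V$, by (S2). List $V$ so that $u$ comes before $u'$ whenever $\rk(u)\prec\rk(u')$.

For $t\in\ob(d)$, write $d=v^t\circ\flat^t$, where $\flat^t$ is the binding prefix of the sentence of $t$. All entries of $v^t$ lie in $V$. For each existential index $j$ of that sentence, say that $(t,j)$ \emph{claims} the action $v^t_j$. By obedience, $v^t_j$ has tag $t$ and comes strictly after $v^t_1,\dots,v^t_{j-1}$ in the list. So an action is claimed at most once: its tag determines $t$, and $j$ is the first position at which it occurs in $v^t$.

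Define $m:V\to A$ by recursion along the list. If $(t,j)$ claims $u$, put
\[
m(u)=g^t_j\bigl(m(v^t_1),\dots,m(v^t_{j-1})\bigr).
\]
If $u$ is unclaimed, choose $m(u)$ arbitrarily. For each $t\in\ob(d)$ we have $m\circ d=(m\circ v^t)\circ\flat^t$, and the displayed equations say that this decision follows $g^t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale} (Finite Scales)]
Let $N=1+n+\dots+n^n\le(n+1)^n$. Let $K$ consist of the tuples $S=(S_0,\dots,S_n)$ of subsets of $[N]$ such that $|S_0|=1$ and, for $1\le i\le n$, both $|S_i|\le n^i$ and $S_0\cap S_i=\emptyset$. Then $1\le|K|\le2^{(n+1)N}\le2^{(n+1)^{n+1}}$. Put
\[
S\prec S'\quad\text{iff}\quad S_i\subseteq S'_{i+1}\ \text{ for all }0\le i<n.
\]
For (S1), let $|U|\le n$ and put $S'_{i+1}=\bigcup_{S\in U}S_i$ for $0\le i<n$. Then $|S'_{i+1}|\le n^{i+1}$, so these sets cover at most $N-1$ elements of $[N]$. Let $S'_0$ consist of one uncovered element. Then $S'\in K$, and $S\prec S'$ for all $S\in U$.

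For (S2), a sequence of $\ell$ steps from $S$ back to $S$, with $1\le\ell\le n$, would give $S_0\subseteq S_\ell$. This is impossible, as $S_0$ is nonempty and disjoint from $S_\ell$.
\end{proof}

\section{Proofs of Section~\ref{sec:model}}

\begin{proof}[Proof of Theorem~\ref{thm:wit} (\OG\ Witnesses)]
\emph{[Item 1].} Let $\lambda$ be the labeling of a $K$-witness, and let $\cW$ be the structure with the letters $p_\eta$ erased. We show by induction on $\eta=\wp\flat\psi\in\Phi$ that, for all states $s$,
\begin{equation}\label{eq:sound}
p_\eta\in\lambda(s)\quad\text{implies}\quad\cW,s\models\eta .
\end{equation}
Suppose $p_\eta\in\lambda(s)$, and let the decisions $d_0,\dots,d_{i-1}$ lead from the initial state to $s$. Consider the policy that assigns $c^{h_\eta}$ to the one-state track $s$ and $c^{b_\eta}$ to all longer tracks. Let $\pi$ be a path that follows it. By Lemma~\ref{lem:rank}(1), $\pi$ is generated by decisions $d_i,d_{i+1},\dots$ of which the first obeys $h_\eta$ and all the others obey $b_\eta$.

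At position $i$, the trace of $d_0d_1\cdots$ satisfies $p_\eta\wedge h_\eta\wedge\X\G b_\eta$, and hence $\widehat\psi$. No tag occurs in $\widehat\psi$, so $\lambda(\pi_0)\lambda(\pi_1)\cdots$ satisfies $\widehat\psi$. Now replace these labels by the types in $\cW$. The atoms in $\AP$ do not change and, by induction, no letter $p_{\eta'}$ that occurs in $\widehat\psi$ is lost. These letters occur only positively, so $\widehat\psi$ remains true, that is, $\pi$ satisfies $\psi$. The policy is therefore winning, and Lemma~\ref{lem:local} gives~\eqref{eq:sound}.

The label of the initial state satisfies $\widehat\varphi$, the first conjunct of $\Theta$. By~\eqref{eq:sound} and positivity, so does its type. Hence $\cW$ is a model of $\varphi$.

\medskip
\emph{[Item 2].} Let $\cG$ be a model of $\varphi$, with transition function $\tau$ and initial state $s_0$. For each $\eta\in\Phi$ and each state $s$, fix a policy $\sigma_{\eta,s}$ for $\eta$ at $s$. By Lemma~\ref{lem:local}, we can choose it winning whenever $\cG,s\models\eta$.

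We define a map $\mu$ from $\Dc_K^*$ to the states of $\cG$, by recursion on length. Put $\mu(\varepsilon)=s_0$. Given $d_0\cdots d_i$, write $s_j=\mu(d_0\cdots d_{j-1})$ for $j\le i$; by construction, $s_0\cdots s_i$ is a track. For each $\eta\in\Phi$, let $\ell$ be the largest index $\ell\le i$ such that $d_\ell$ obeys $h_\eta$, or $0$ if there is none. Assign to both tags of $\eta$ the response
\[
g_{\eta,i}=\sigma_{\eta,s_\ell}(s_\ell\cdots s_i).
\]
By Lemma~\ref{lem:rank}(3), there is a decision $e_i$ of $\cG$ that follows $g_{\eta,i}$ for every $\eta$ with a tag in $\ob(d_i)$. Choose one, and put $\mu(d_0\cdots d_i)=\tau(s_i,e_i)$.

Label each node $z\in\Dc_K^*$ by the type of $\mu(z)$ in $\cG$. To see that this \DT\ is a witness, fix a sequence $d_0d_1\cdots$, with $s_i$, $e_i$, and $g_{\eta,i}$ as above. The $i$-th letter of its trace is $\tp(s_i)\cup\ob(d_i)$. The trace satisfies $\widehat\varphi$ because $\cG$ is a model.

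Suppose that the trace satisfies $p_\eta\wedge h_\eta\wedge\X\G b_\eta$ at position $i$, where $\eta=\wp\flat\psi$. Then $\cG,s_i\models\eta$, so $\sigma_{\eta,s_i}$ is winning. For each $j\ge i$, the decision $d_j$ obeys a tag of $\eta$, so $e_j$ follows $g_{\eta,j}$. Moreover,
\[
g_{\eta,j}=\sigma_{\eta,s_i}(s_i\cdots s_j)\qquad\text{for all }j\ge i.
\]
Indeed, if $\wp$ has an existential index, then $d_i$ is the last decision to obey $h_\eta$, by Lemma~\ref{lem:rank}(2). If it has none, both sides are the empty family. Hence the path $s_is_{i+1}\cdots$ follows $\sigma_{\eta,s_i}$ and satisfies $\psi$. This means that the trace satisfies $\widehat\psi$ at position $i$, as $\Theta$ requires.
\end{proof}

\section{Proofs of Section~\ref{sec:sat}}

\begin{proof}[Proof of Lemma~\ref{lem:game} (Witness Game)]
We use the standard method for \LTL\ synthesis~\cite{PR89}. Take the automaton of Fact~\ref{f:ltl} for $\Theta$, with initial state $q_0$ and transition function $\delta$. Consider the following parity game, started at $q_0$. At a state $q$, Player~0 chooses $L\subseteq\Sigma$ and moves to $(q,L)$. Player~1 then chooses $O\in\mathcal O_K$ and moves to $\delta(q,L\cup O)$. Both $q$ and $(q,L)$ have the priority of $q$. The game has $2^{2^{O(|\varphi|)}}$ positions and $2^{O(|\varphi|)}$ priorities, so by Fact~\ref{f:par} it can be solved in the stated time.

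If a $K$-witness exists, Player~0 wins. She keeps a state $s$ of the witness, initially $s_0$, and plays $\lambda(s)$. When Player~1 answers $O$, she replaces $s$ by $\tau(s,d)$ for some $d$ with $\ob(d)=O$. The automaton then reads a trace of the witness, and accepts.

Conversely, if Player~0 wins, she has a positional winning strategy $q\mapsto L_q$. On the states of the automaton, put $\lambda(q)=L_q$ and $\tau(q,d)=\delta(q,L_q\cup\ob(d))$, and keep the part reachable from $q_0$. Each trace of this \CGS\ is the word read in a play of her strategy, so it satisfies $\Theta$. This is a $K$-witness of the stated size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (\OG\ Satisfiability)]
\emph{[Upper bound].} Put the sentence in positive form and take $K=(\mathbb N,<)$. A decision $d$ contains at most $n$ ranks, and renumbering them in an order-preserving way does not change $\ob(d)$. So $\mathcal O_K$ can be computed by inspecting the $(2|\Phi|n)^n$ decisions with ranks in $[n]$, which takes exponential time. By Theorem~\ref{thm:wit}, $\varphi$ is satisfiable iff it has a $K$-witness. Lemma~\ref{lem:game} decides this in time $2^{2^{O(|\varphi|)}}$.

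\emph{[Lower bound].} Fix $\Ag=\{a_1,\dots,a_n\}$ and $\flat=(a_1,x_1)\cdots(a_n,x_n)$. Translate a \CTLS\ state formula by replacing $\mathsf E$ with $\Ex{x_1}\cdots\Ex{x_n}\flat$ and $\mathsf A$ with $\All{x_1}\cdots\All{x_n}\flat$. Every path $\pi$ of a \CGS\ is a play under $\flat$: choose decisions $d_i$ that generate it, and put $f_j(\pi_0\cdots\pi_i)=d_i(a_j)$. By induction on formulas, a \CGS\ is therefore a model of the translation iff its labeled transition graph is a model of the original formula.

Every countable total Kripke structure is the transition graph of a \CGS. To see this, take its states as actions, and move to the state played by $a_1$ if it is a successor, and to a fixed successor otherwise. By Fact~\ref{f:ctl}, the translation preserves satisfiability in both directions, and \TwoExp-hardness follows.
\end{proof}

\end{document}
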